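# Scheduling with Conflicts on Two and Three Machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** In scheduling with conflicts, jobs run without preemption on identical machines, a graph specifies which pairs of jobs may run simultaneously, and the makespan is to be minimized. List scheduling has ratio $3/2$ on two machines and $2$ on three. To our knowledge, these bounds from 1975 have not been improved for arbitrary graphs and job sizes. We give a $17/13$-approximation for two machines and a $15/8$-approximation for three. The former also improves the ratio $4/3$ known for job sizes in $\{1,2,3\}$. If no three jobs are pairwise compatible, we achieve $5/4$. We also determine the power of preemption on two machines: it is exactly $4/3$ in general and exactly $5/4$ if no three jobs are pairwise compatible.

## 1 Introduction

An instance of *scheduling with conflicts* (SWC) consists of $m$ identical machines, a set $\mathcal J$ of jobs with positive integer sizes $p_v$, and an *agreement graph* $G=(\mathcal J,E)$. The complement of $G$ is the *conflict graph*. A schedule gives each job $v$ a machine and a time interval $[t_v,t_v+p_v)$ with $t_v\ge0$. It is valid if any two jobs with intersecting intervals

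- run on different machines, and
- are adjacent in $G$.

We seek a valid schedule of minimum makespan $\max_v(t_v+p_v)$ and denote this minimum by $\mathrm{OPT}$. Starting times may be fractional, since rounding all of them down preserves validity. Unless stated otherwise, $m=2$.

**State of the Art and Motivation.** Conflicts arise when jobs need exclusive access to shared resources. Baker and Coffman [1] studied the unit-size case under the name mutual exclusion scheduling. For arbitrary sizes, one can introduce a resource for every conflict, and Garey and Graham's analysis of list scheduling [9] then gives the ratio $(m+1)/2$.

For two machines, Even, Halldórsson, Kaplan and Ron [8] gave an exact algorithm for sizes in $\{1,2\}$ and improved the ratio from $3/2$ to $4/3$ for sizes in $\{1,2,3\}$. They also proved APX-hardness for sizes in $\{1,2,3,4\}$. Later work showed that the two-machine problem is strongly NP-hard for bipartite agreement graphs with three sizes [2] and even with two [3]. It is NP-hard for trees and polynomially solvable for caterpillars and cycles [11]. These results leave open whether the ratio $3/2$ can be beaten for arbitrary sizes.

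**Results.** We answer this question affirmatively. All our algorithms are deterministic and run in polynomial time.

Section 2 gives a $5/4$-approximation for triangle-free agreement graphs. It rounds an optimal preemptive schedule by solving one fractional knapsack problem per job. The knapsack of a job $v$ selects the jobs that run entirely within the interval of $v$. Its single fractional item is placed across one end of that interval, which leaves the other end free for one more neighbor.

Section 3 gives the $17/13$-approximation for arbitrary graphs. The rounding loses more only on triangles of jobs with similar sizes, and a maximum-weight matching compensates for this loss. In Section 4, a third machine removes the loss altogether, which gives the ratio $15/8$ for $m=3$. Section 5 determines the power of preemption. In particular, no analysis against the preemptive optimum alone can prove a ratio below $4/3$ on two machines.

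**Further Related Work.** Rounding an extreme point whose support has at most one cycle per component is a standard technique, used for instance by Lenstra, Shmoys and Tardos [10]. Our treatment of trees is related to the $3/4$-approximations for budgeted allocation by Chakrabarty and Goel [6] and Srinivasan [13]. In our setting, however, every job acts both as an item and as a budget. Without conflicts, the power of preemption is $2m/(m+1)$ [4]. Conflict graphs have also been studied for flow shops [5], job shops [15] and total completion time [14]. Recent exact and heuristic methods for SWC appear in [12].

**Preliminaries.** We write $P=\sum_vp_v$ and $(a)_+=\max\{a,0\}$. For a set of edges $A$, or a subgraph with edge set $A$, let $x(A)=\sum_{e\in A}x_e$. With $\delta(v)$ denoting the edges at $v$, define
$$Q=\{x\in\mathbb R_{\ge0}^E \mid x(\delta(v))\le p_v\text{ for all }v\in\mathcal J\}.$$

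The *overlap vector* $y$ of a two-machine schedule records for each edge how long its two jobs run simultaneously. It lies in $Q$. The makespan is at least $P-y(E)$, with equality if the machines are never both idle before the end.

Conversely, every $x\in Q$ gives a preemptive schedule, with migration, of makespan $P-x(E)$: run each pair $e$ for $x_e$ time units and then finish the jobs one by one. Thus the preemptive optimum is $\mathrm{OPT}_{\rm pre}=P-\max_{x\in Q}x(E)$. Since $x(E)\le P/2$ on $Q$, we have the following.

**Note 1.** For $x\in Q$ and $\gamma\le1$, it holds that $P-\gamma\,x(E)\le(2-\gamma)(P-x(E))$.

**Observation 2.** Let $x$ be a vertex of $Q$. Every component of its support graph is a tree or has exactly one cycle. In the latter case, the cycle is odd and $x(\delta(v))=p_v$ for all jobs $v$ of the component.

*Proof.* The columns of the support edges, restricted to the tight job constraints, are linearly independent. So a component has at most as many edges as tight jobs, and it has no even cycle. ∎

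Given $y\in Q$, we say that a job $c$ *overhangs* $v$ if $0<y_{vc}<p_c$. We call $y$ *schedulable* if its support is a forest and every job is overhung by at most two jobs.

**Lemma 3.** A schedulable $y$ can be turned into a valid two-machine schedule of makespan $P-y(E)$ in polynomial time.

*Proof.* If $y_{vc}=p_c$, then $v$ is the only neighbor of $c$ in the support, and we call $c$ *nested* in $v$. If this holds in both directions, we declare only one of the two jobs nested. The remaining jobs induce a forest of maximum degree two, that is, a collection of paths.

For each path $v_1,\dots,v_k$, alternate between the machines and start $v_{i+1}$ exactly $y_{v_iv_{i+1}}$ time units before $v_i$ ends. Since $y\in Q$, the interval in which $v_i$ runs alone is long enough to process all jobs nested in $v_i$ on the other machine. Concatenating the schedules of the paths gives overlap vector $y$, with no time at which both machines are idle. ∎

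## 2 A 5/4-approximation for Triangle-Free Graphs

We round a vertex of $Q$ one component at a time. We first show that three quarters of the overlap can be kept on a tree. We then show that a long cycle provides enough surplus to pay for deleting one of its edges.

**Theorem 4.** If $G$ is triangle-free, a schedule with makespan at most $\frac54\mathrm{OPT}_{\rm pre}\le\frac54\mathrm{OPT}$ can be found in polynomial time.

### 2.1 Algorithm for Trees

Let $T$ be a rooted tree in $G$, and let $T_v$ be the subtree rooted at $v$. Working upwards from the leaves, with $c$ ranging over the children of $v$, define for $z\ge0$
$$F_v(z)=\sum_cF_c(p_c)+\max\Big\{\sum_c\rho_cz_c \;\Big|\; \sum_cz_c\le z,\ 0\le z_c\le p_c\Big\},$$
$$\rho_v=1-\frac{F_v(p_v)-F_v(0)}{p_v}.$$
By induction, $\rho_v\in[0,1]$, and $F_v$ is concave and nondecreasing. Informally, $\rho_c$ is the net gain per time unit that $c$ spends with its parent.

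**Algorithm: `Tree`$(v,z)$, for $0\le z\le p_v$**

**Step 1.** Solve the knapsack problem in the definition of $F_v(z)$ greedily, so that $0<z_c<p_c$ holds for at most one child.

**Step 2.** For every child $c$, set $y_{vc}=z_c$ and call `Tree`$(c,p_c-z_c)$.

**Algorithm Correctness.**

**Lemma 5.** `Tree`$(v,z)$ computes in polynomial time a schedulable $y$ on $T_v$ with $y(T_v)\ge F_v(z)$ and $y(\delta(v))\le z$. At most one job overhangs $v$.

*Proof.* By induction and concavity, a child $c$ contributes at least
$$z_c+F_c(p_c-z_c)\ge F_c(p_c)+\rho_cz_c.$$
At most one child overhangs $v$. A child $c$ is overhung by at most one of its own children and possibly by $v$. The denominator of $\rho_v$ divides the product of the sizes in $T_v$, so all numbers have polynomial length. ∎

Now fix $x\in Q$. Let $b_v$ be the $x$-value of the edge from $v$ to its parent, and let $\ell_v=\sum_cb_c$ be the sum over its children. To compare $F_v$ with $\frac34x$, set
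$$S_v(z)=F_v(z)-\tfrac34x(T_v),\qquad L_v(z)=S_v(p_v)+\rho_v\min\{z,p_v\}.$$
The function $L_v$ is affine on $[0,p_v]$. The definitions give
$$L_v(z)=z+\Big(1-\frac z{p_v}\Big)S_v(p_v)+\frac z{p_v}S_v(0)\qquad\text{for }0\le z\le p_v, \tag{1}$$
$$S_v(z)\ge\sum_c\big(L_c(z_c)-\tfrac34b_c\big)\qquad\text{whenever }z_c\ge0\text{ and }\sum_cz_c\le z. \tag{2}$$

We call a concave nondecreasing function $f$ on $[0,\infty)$ *$(b,\sigma)$-good* if
$$f(0)\ge\sigma-\tfrac34b\qquad\text{and}\qquad\tfrac14f(0)+\tfrac34f(\tfrac43b)\ge\sigma.$$
A job $v$ *has surplus* $\sigma$ if $S_v$ is $(\ell_v,\sigma)$-good. A non-root job $v$ *passes on* $\sigma$ if $L_v-\frac34b_v$ is $(b_v,\sigma)$-good. By the definition of $L_v$, this is equivalent to
$$L_v(0)\ge\sigma\qquad\text{and}\qquad L_v\big(\min\{b_v,\tfrac34p_v\}\big)\ge\sigma+\tfrac34b_v. \tag{3}$$

We will use the following estimates repeatedly.

**Observation 6.** Let $z,\ell\ge0$ and $p>0$ satisfy $p\ge z+\ell$, and let $D=\ell\,(z/p-1/4)_+$. Then $z/4-D\ge0$. If $z\ge1$ and $p\ge z+\ell+1$, then $z/4-D\ge3/20$.

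*Proof.* We may assume $D>0$, so that $z/4-D=(z+\ell)/4-z\ell/p$. The first claim follows from $4z\ell\le(z+\ell)^2$. For the second, put $a=z-\ell$. Then
$$\frac z4-D\ge\frac{a^2+z+\ell}{4(z+\ell+1)}.$$
This is at least $3/20$ if $5a^2+2(z+\ell)\ge3$. The latter holds because $z+\ell\ge2-a$ and $5a^2-2a+1>0$. ∎

**Lemma 7.** If $v$ has surplus $\sigma$, then there is $\lambda_v\in[0,1]$ such that, with $D_v(z)=\ell_v(z/p_v-1/4)_+$,
$$S_v(z)\ge\sigma+\lambda_v\min\{\tfrac34(z-\ell_v),\tfrac14\ell_v\}\qquad\text{for }z\ge0, \tag{4}$$
$$L_v(z)\ge\sigma+z-\lambda_vD_v(z)\ge\sigma+\tfrac34z\qquad\text{for }0\le z\le p_v-\ell_v. \tag{5}$$

*Proof.* If $S_v(0)\ge\sigma$, take $\lambda_v=0$. Otherwise, define $\lambda_v\in(0,1]$ by $S_v(0)=\sigma-\frac34\lambda_v\ell_v$. Goodness then gives $S_v(\frac43\ell_v)\ge\sigma+\frac14\lambda_v\ell_v$. In both cases, (4) follows from concavity and monotonicity.

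Substituting (4) into (1) gives
$$L_v(z)\ge\sigma+z+\lambda_v\min\big\{\tfrac34(p_v-z-\ell_v),\ \ell_v(\tfrac14-z/p_v)\big\}.$$
The first term of the minimum is nonnegative, so (5) follows using Observation 6. ∎

**Lemma 8.** If each child $c$ of $v$ passes on $\sigma_c$, then $v$ has surplus $\sum_c\sigma_c$. A non-root job with surplus $\sigma$ passes on $\sigma$. In particular, every job has surplus $0$, and the root $r$ satisfies $F_r(p_r)\ge\frac34x(T)$.

*Proof.* For the first claim, apply (2) once with $z_c=0$ and once with $z_c=\frac43b_c$.

For the second, (4) and (5) give
$$L_v(0)=S_v(p_v)\ge\sigma,\qquad L_v(b_v)\ge\sigma+\tfrac34b_v,\qquad L_v(p_v)=p_v+S_v(0)\ge\sigma+b_v.$$
The first and last of these imply $L_v(\frac34p_v)\ge\sigma+\frac34b_v$, so (3) holds. The final claim follows by induction and (4). ∎

### 2.2 Algorithm for Components with a Long Cycle

**Lemma 9.** Let $x$ be a vertex of $Q$, and let $K$ be a component of its support whose cycle has length $k\ge5$. A schedulable $y$ on $K$ with $y(K)\ge\frac34x(K)$ can be found in polynomial time.

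*Proof.* Let the cycle be $v_1,\dots,v_k$, where $v_kv_1$ is a cycle edge of minimum $x$-value. Scale $x$ and the sizes so that this value is $1$. Delete the edge, root the resulting tree at $v_3$, and call `Tree`$(v_3,p_{v_3})$.

We show that $v_2$ passes on $3/8$. By symmetry, so does $v_{k-1}$. These jobs lie in different branches of the root, so the root has surplus $3/4$ by Lemma 8. Then $S_{v_3}(p_{v_3})\ge3/4$ by (4), which proves the lemma.

Write $u=v_1$, $v=v_2$, $B=b_u\ge1$, $b=b_v\ge1$ and $h=\ell_v-B$. By Observation 2, $p_u=\ell_u+B+1$ and $p_v=B+h+b$. Lemma 7 and Observation 6 give
$$L_u(0)\ge0,\quad L_u(B)\ge\tfrac34B+\tfrac3{20},\quad L_u(B+1)\ge\tfrac34(B+1),\quad L_u(p_u)\ge B+1. \tag{6}$$
Let $H$ be the function $S_v$ of the tree with $T_u$ removed. It satisfies (4) with $\sigma=0$ and with $h$ in place of $\ell_v$. Moreover,
$$S_v(z+z')\ge L_u(z)-\tfrac34B+H(z')\qquad\text{for }z,z'\ge0. \tag{7}$$

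Taking $z=B+1$ and $z'=h$ shows that $L_v(0)=S_v(p_v)\ge\frac34$. Also $L_v(p_v)\ge p_v-\frac34\ell_v\ge b+\frac14$. Hence $L_v(\frac34p_v)\ge\frac34b+\frac38$. By (3), it remains to prove that
$$\Delta:=L_v(b)-\tfrac34b\ge\tfrac38.$$

Set
$$\theta=1-\frac b{p_v},\qquad D=h\,(\tfrac34-\theta)_+,\qquad z'=h\min\{1/\theta,\tfrac43\},\qquad z=p_v-z'.$$
Then $\theta z'=h-\frac43D$ and $\theta z=B+\frac43D$. Since $z'\le\frac43h$, inequality (4) gives $\theta H(z')+(1-\theta)H(0)\ge-D$. Thus (1) and (7) yield
$$\Delta\ge\tfrac14b-D+L_u\big(\theta\min\{z,p_u\}\big)-\tfrac34B. \tag{8}$$
Observation 6, applied to $b$, $h$ and $p_v$, gives $\frac14b-D\ge\frac3{20}$.

*Case 1: $z\le p_u$.* Now (8) reads
$$\Delta\ge\big(L_u(B)-\tfrac34B\big)+\tfrac14b-\big(1-\tfrac43\rho_u\big)D.$$
If $\rho_u\ge\frac9{16}$, then
$$\Delta\ge\tfrac3{20}+\tfrac3{16}b+\tfrac14\big(\tfrac14b-D\big)\ge\tfrac3{20}+\tfrac3{16}+\tfrac3{80}=\tfrac38.$$
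If $\rho_u<\frac9{16}$, we use $L_u(B)=L_u(B+1)-\rho_u$ and $D\le b/4$ to obtain
$$\Delta\ge\tfrac34-\rho_u+\tfrac13\rho_ub\ge\tfrac34-\tfrac23\rho_u>\tfrac38.$$

*Case 2: $z>p_u$.* By (6), $L_u(\theta p_u)\ge\theta(B+1)$. We have $\frac14b=(B+h)\frac{1-\theta}{4\theta}$ and $\frac{1-\theta}{4\theta}\ge(\frac34-\theta)_+$, so $\frac14b-D\ge B\frac{1-\theta}{4\theta}$. Now (8) and the AM–GM inequality give
$$\Delta\ge\frac B{4\theta}+\theta(B+1)-B\ge\sqrt{B(B+1)}-B\ge\sqrt2-1>\tfrac38.\qquad∎$$

*Proof of Theorem 4.* Compute a vertex $x$ of $Q$ that maximizes $x(E)$. By Observation 2 and Lemmas 5, 8 and 9, we find a schedulable $y$ with $y(E)\ge\frac34x(E)$. Apply Lemma 3 and Note 1. ∎

## 3 A 17/13-approximation

On a triangle of equal jobs, only two thirds of the preemptive overlap can be kept. We show that the additional loss on a triangle is controlled by the ratios
$$r_{uv}=\frac{\min\{p_u,p_v\}}{\max\{p_u,p_v\}}.$$
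We then combine the rounding with a second schedule that performs well when these ratios are large.

**Theorem 10.** For every instance of SWC on two machines, a schedule with makespan at most $\frac{17}{13}\mathrm{OPT}$ can be found in polynomial time.

### 3.1 Algorithm for Components with a Triangle

**Lemma 11.** Let $x$ be a vertex of $Q$, and let $K$ be a component of its support that contains a triangle $C$. In polynomial time, we can find a schedulable $y$ on $K$ with
$$y(K)\ge\tfrac34x(K)-\tfrac1{12}\sum_{e\in C}r_ex_e.$$

*Proof.* Name the jobs of the triangle $1,2,3$, and let $x_i$ be the value of the edge opposite to $i$. After renaming and scaling, $1=x_1\le x_2\le x_3$. Put $X=x_1+x_2+x_3$ and $q_i=X-x_i\ge2$.

Deleting the three edges leaves trees $T_i$ rooted at the jobs $i$, with $p_i=q_i+\ell_i$. Their roots have surplus $0$, so (4) and (5) hold with $\sigma=0$ and some $\lambda_i\in[0,1]$. The *net value* of a vector $y$ on $K$ is
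$$W=y(K)-\tfrac34\sum_ix(T_i).$$
We use two constructions, where $\{i,j,k\}=\{1,2,3\}$.

**(A) Center $i$ and partner $j$.** Let $t,z,z'\ge0$ satisfy $t\le q_j$ and $t+z+z'\le p_i$. Set $y_{ij}=t$ and call `Tree`$(j,p_j-t)$. Attach $T_k$ to $T_i$ by making $k$ a child of $i$, and call `Tree`$(i,p_i-t)$ on the enlarged tree. Its root knapsack can give capacity $z$ to $k$ and $z'$ to the other children. Hence
$$W\ge t+S_j(p_j-t)+L_k(z)+S_i(z'), \tag{9}$$
where $S_i$ still refers to the original tree $T_i$.

**(B) Center $i$, if $\ell_i\le2x_i$.** Here $p_i\le q_j+q_k$. Choose $y_{ij}\in[0,q_j]$ and $y_{ik}\in[0,q_k]$ with sum $p_i$. Call `Tree`$(i,0)$, `Tree`$(j,\ell_j)$ and `Tree`$(k,\ell_k)$. By (4),
$$W\ge p_i-\tfrac34\ell_i=\tfrac34X-\tfrac14(3x_i-p_i). \tag{10}$$

Neither construction uses the edge $jk$. By Lemma 5, each job is overhung by at most two others, so both give schedulable vectors.

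Below we use a constant number of these constructions, with explicit parameters. The algorithm tries all of them whose parameters are feasible and returns the best. Write its net value as $\frac34X-d$. If $d\le0$, we are done, so assume $d>0$.

**Claim.** *We have $\ell_1<2$.*

Suppose that $\ell_1\ge2$. We will choose $t_j\in[q_j-1,q_j]$ for $j=2,3$. Since $q_1=q_2+q_3-2$, the number $z'=p_1-t_2-t_3$ lies in $[0,\ell_1]$. By (4), $S_1(z')\ge\frac34(q_1-t_2-t_3)$. Construction (A) with center $1$, partner $j$, $t=t_j$ and $z=t_k$ therefore gives $W\ge\frac34q_1+\alpha_j+\beta_k$, where
$$\alpha_j=\tfrac14t_j+S_j(p_j-t_j),\qquad \beta_j=L_j(t_j)-\tfrac34t_j.$$
It suffices to achieve $\alpha_j+\beta_j\ge\frac34$ for each $j$. Averaging over the two partners then gives $W\ge\frac34(q_1+1)=\frac34X$ for one of them, contradicting $d>0$.

We drop the index $j$. If $q\ge3$, take $t=q$, so that $\alpha\ge\frac34$ and $\beta\ge0$. Otherwise, take $t=q-s$ with $s=\min\{\ell/3,q/4\}<1$, and write $D=D_j(t)$. By (4) and (5),
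$$\alpha+\beta\ge\tfrac12t+\lambda\big(\tfrac34s-D\big).$$
If $D\le\frac34s$, this is at least $\frac12t\ge\frac38q$. If $D>\frac34s$, then $s=\ell/3$, because $s=q/4$ would give $D\le\frac14t=\frac34s$. In that case,
$$\alpha+\beta\ge\frac t2-\ell\Big(\frac t{q+\ell}-\frac12\Big)=\frac q2-\frac{2\ell(q-\ell)}{3(q+\ell)}\ge\frac38q.$$
The last step is equivalent to $3q^2-13q\ell+16\ell^2\ge0$, and this form has negative discriminant. Since $q\ge2$, the claim follows.

Thus (B) applies with center $1$. Setting $\tau=1-4d<1$, we get $x_2+x_3\le p_1\le2+\tau$ from (10). Consequently,
$$x_i\le1+\tau<2\qquad\text{for }i=1,2,3. \tag{11}$$

**Claim.** *We have $\ell_i<2x_i$ for $i=2,3$.*

Suppose that $\ell_i\ge2x_i$, and let $k$ be the other job in $\{2,3\}$.

If $\lambda_i\ge\frac34$, use (A) with center $1$, partner $i$, $t=q_i-1$, $z=q_k-1$ and $z'=\ell_1$. Here $t,z\ge1$ and $t+z=q_1$. By (4), $S_i(\ell_i+1)\ge\frac38$. By (5) and Observation 6, $L_k(z)\ge\frac34z+\frac3{20}$. So (9) gives
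$$W\ge\tfrac34q_1+\tfrac14+\tfrac38+\tfrac3{20}>\tfrac34X.$$

If $\lambda_i<\frac34$, use (A) with center $i$, partner $1$, $t=q_1$, $z=q_k$ and $z'=\ell_i-2x_i$. We have $q_1+q_k=X+x_i$ and $q_1\ge x_i+1$. So (9) and (11) give
$$W\ge q_1+\tfrac34q_k-\tfrac98x_i=\tfrac34X+\tfrac18(2q_1-3x_i)\ge\tfrac34X+\tfrac18(2-x_i)>\tfrac34X.$$
Both cases contradict $d>0$, which proves the claim.

Now (B) applies with every center. For all $i\ne j$, we therefore have
$$p_i\le3x_i-1+\tau\qquad\text{and}\qquad p_j\ge q_j\ge x_i+1. \tag{12}$$
Together with (11), this gives $p_i-p_j\le2(x_i-1)+\tau\le3\tau$. All three sizes are at least $2$, so $r_{ij}\ge1-|p_i-p_j|/2$. The three absolute differences sum to twice the largest one. Hence
$$\sum_{e\in C}r_ex_e\ge\sum_{e\in C}r_e\ge3-3\tau=12d.\qquad∎$$

Applying Lemmas 5, 8, 9 and 11 to the components gives the following.

**Corollary 12.** From any vertex $x$ of $Q$, we can compute in polynomial time a schedulable $y$ with
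$$y(E)\ge\tfrac1{12}\sum_{e\in E}(9-r_e)x_e\ge\tfrac23x(E).$$

### 3.2 Algorithm for Arbitrary Graphs

**Algorithm: `Algorithm_17/13`**

**Step 1.** Compute a vertex of $Q$ that maximizes $\sum_e(9-r_e)x_e$. Round it to a schedulable vector $y^{(1)}$ using Corollary 12.

**Step 2.** Compute a maximum-weight matching of $G$ for the weights $w_{uv}=\min\{p_u,p_v\}$, which takes polynomial time [7]. Let $y^{(2)}$ equal $w$ on the matching and $0$ elsewhere. This vector is schedulable.

**Step 3.** Apply Lemma 3 to both vectors and return the shorter schedule.

**Algorithm Correctness.**

*Proof of Theorem 10.* Let $y^*$ be the overlap vector of an optimal schedule, so that $\mathrm{OPT}=P-y^*(E)$. Since $y^*\in Q$,
$$12\,y^{(1)}(E)\ge\sum_e(9-r_e)y^*_e.$$

The values $y^*_{uv}/\max\{p_u,p_v\}$ sum to at most $1$ at every job, so they form a fractional matching. Its support is bipartite, because overlapping jobs run on different machines. The bipartite matching polytope is integral, and thus
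$$y^{(2)}(E)\ge\sum_{uv\in E}w_{uv}\frac{y^*_{uv}}{\max\{p_u,p_v\}}=\sum_er_ey^*_e.$$

Adding the two inequalities gives $12\,y^{(1)}(E)+y^{(2)}(E)\ge9\,y^*(E)$. So one of the two vectors has value at least $\frac9{13}y^*(E)$. Note 1 with $\gamma=\frac9{13}$ completes the proof. ∎

## 4 A 15/8-approximation for Three Machines

With a third machine, the jobs of a problematic triangle can run side by side.

**Theorem 13.** For every instance of SWC on three machines, a schedule with makespan at most $\frac{15}8\mathrm{OPT}$ can be found in polynomial time.

*Proof.* Let $x$ be a vertex of $Q$ that maximizes $x(E)$. For each component $K$ of its support, we construct a schedule whose length is at most the total size of its jobs minus $\frac34x(K)$. Concatenating these schedules gives makespan at most $P-\frac34x(E)$.

The earlier lemmas already achieve this on two machines, except for a triangle component with $d>0$ in the proof of Lemma 11. In that case, start the three triangle jobs simultaneously. Afterwards, schedule the other jobs of $K$ according to `Tree`$(i,0)$ for $i=1,2,3$.

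Let $i$ be a largest triangle job, and let $j,k$ be the other two. By (4), the time saved over a sequential schedule exceeds $\frac34x(K)$ by at least
$$p_j+p_k-\tfrac34(\ell_1+\ell_2+\ell_3)-\tfrac34X=\tfrac34X+\tfrac14(p_j+p_k)-\tfrac34p_i.$$
We have $X\ge x_i+2$, and (12) gives $p_j,p_k\ge x_i+1$ and $p_i\le3x_i$. So this expression is at least $2-x_i$, which is positive by (11).

Now consider an optimal three-machine schedule, and let $a_s$ be the total time during which exactly $s$ jobs run. Then $P=a_1+2a_2+3a_3$. Define $x'_{uv}$ as the time during which only $u$ and $v$ run, plus half the time during which they run together with a third job. Then $x'\in Q$ and $x'(E)=a_2+\frac32a_3$. Therefore
$$P-\tfrac34x(E)\le P-\tfrac34x'(E)=a_1+\tfrac54a_2+\tfrac{15}8a_3\le\tfrac{15}8\mathrm{OPT}.\qquad∎$$

## 5 The Power of Preemption

We return to two machines and show that our bounds against the preemptive optimum are best possible.

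**Theorem 14.** The supremum of $\mathrm{OPT}/\mathrm{OPT}_{\rm pre}$ is $4/3$ over all agreement graphs. It is $5/4$ over triangle-free graphs, over bipartite graphs, and over trees.

*Proof.* The upper bound $4/3$ follows from Corollary 12, Lemma 3 and Note 1. The upper bound $5/4$ is Theorem 4. Three pairwise adjacent jobs of size $2$ have $\mathrm{OPT}=4$ and $\mathrm{OPT}_{\rm pre}=3$.

For trees, take a job $c$ of size $k$, jobs $u_1,\dots,u_k$ of size $2$, and jobs $w_1,\dots,w_k$ of size $1$. The edges are $cu_i$ and $u_iw_i$. Then $P=4k$, and the all-ones vector in $Q$ shows that $\mathrm{OPT}_{\rm pre}=2k$.

In a non-preemptive schedule, the jobs $u_i$ are pairwise disjoint in time. Those that overlap $c$ lie within an interval of length $k+4$, so there are at most $k/2+2$ of them. Each contributes at most $2$ to the total overlap, and every other $u_i$ contributes at most $1$. Thus the total overlap is at most $3k/2+2$, and $\mathrm{OPT}\ge5k/2-2$. Letting $k$ grow proves the claim. ∎

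If $G$ is triangle-free, at most two jobs can run at once, so Theorem 4 holds for every $m\ge2$. If $G$ is bipartite, the König–Egerváry theorem shows that $\mathrm{OPT}_{\rm pre}$ equals the largest total size of pairwise conflicting jobs. In coloring terms, the interval chromatic number of a weighted co-bipartite graph is therefore at most $5/4$ times its weighted clique number, and this constant is sharp.

## 6 Conclusion

List scheduling can be beaten on two and three machines for arbitrary conflict graphs and job sizes. We have determined the power of preemption on two machines, but not the best possible approximation ratio. By the APX-hardness result of [8], that ratio is greater than $1$ unless $\mathrm P=\mathrm{NP}$.

A natural next target is $5/4$ for all agreement graphs, possibly by adding inequalities for triangles to $Q$. By Theorem 14, going below $5/4$ requires a stronger lower bound even for bipartite graphs. Our three-machine algorithm uses the third machine only for triangles in the support, which suggests that $15/8$ can also be improved.
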